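\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hn}{\hat{\nabla}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Centroaffine hypersurfaces with semi-parallel cubic form]
{Locally strongly convex centroaffine hypersurfaces with semi-parallel cubic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in terms of flat ones, the locally strongly convex centroaffine hypersurfaces whose cubic form is annihilated by the curvature tensor of the centroaffine metric. Near every point, such a hypersurface is an iterated Calabi product of centered quadrics, standard embeddings of symmetric spaces, and at most one further factor. That factor is a point, a flat hypersurface, or a rotation hypersurface whose metric is a product of cones and a Euclidean space. This extends the classification for parallel cubic form by Cheng, Hu and Moruz. We also prove that a semi-parallel cubic form is parallel on every locally strongly convex affine hypersphere, as conjectured by Li, Xing and Xu, and on every proper affine hypersphere of any signature.
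\end{abstract}
\maketitle

\section{Introduction}\label{sect:1}

Let $M^n$ be a connected manifold. An immersion $x:M^n\to\R^{n+1}$ is a \emph{centroaffine hypersurface} if its position vector is nowhere tangent to it. The flat connection $D$ of $\R^{n+1}$ then induces a connection $\nabla$ and a symmetric form $h$, the \emph{centroaffine metric}, by
\begin{equation}\label{eq:gauss}
D_Xx_*Y=x_*(\nabla_XY)-\eps h(X,Y)x,\qquad \eps=\pm1 .
\end{equation}
The hypersurface is \emph{locally strongly convex} if $h$ is definite. We then choose $\eps$ to make $h$ positive, and speak of elliptic type if $\eps=1$ and of hyperbolic type if $\eps=-1$. Let $\hn$ and $\hat R$ be the Levi-Civita connection and the curvature tensor of $h$. The cubic form $C=\nabla h$ is \emph{parallel} if $\hn C=0$. It is \emph{semi-parallel} if $\hat R\cdot C=0$, where $\hat R(X,Y)$ acts as a derivation. We call the hypersurface \emph{flat} if $\hat R=0$; this includes curves.

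Li and Wang \cite{LW} studied flat centroaffine hypersurfaces with parallel cubic form. After the equiaffine classification by Hu, Li and Vrancken \cite{HLV}, all locally strongly convex centroaffine hypersurfaces with $\hn C=0$ were found by Cheng, Hu and Moruz \cite[Theorem 1.1]{CHM}. Their list consists of quadrics, Calabi products, four types of standard embeddings and one exceptional flat hypersurface. Cheng and Hu \cite{CH} showed that only further quadrics appear if just the traceless part of $C$ is parallel. In arbitrary signature, Hildebrand \cite{Hi} related the condition $\hn C=0$ to unital Jordan algebras, and classified the proper affine hyperspheres which satisfy it.

The weaker condition $\hat R\cdot C=0$ has been studied for the equiaffine normalization, under extra hypotheses on the dimension, the affine principal curvatures or the Weyl tensor \cite{LXX,XL}. Li, Xing and Xu conjectured that it implies $\hn C=0$ on locally strongly convex affine hyperspheres (see \cite[Conjecture 1.1]{XL}). Those two papers confirm this for constant scalar curvature, for conformally flat metrics, and for $n\le4$.

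Here we treat $\hat R\cdot C=0$ for locally strongly convex centroaffine hypersurfaces, in every dimension and with no extra hypothesis. The answer involves two constructions. The first is the (generalized) \emph{Calabi product} of centroaffine hypersurfaces $\psi_1$ and $\psi_2$ \cite{LW,CHM},
\begin{equation}\label{eq:calabi}
x(u,p,q)=\big(e^u\psi_1(p),\,e^{-\lambda u}\psi_2(q)\big),\qquad \lambda\ne0,-1,
\end{equation}
where $\psi_2$ may also be the point $1\in\R$.

For the second, fix integers $1\le r\le k$ and real numbers $\kappa_1,\dots,\kappa_r\neq1$. Let $\psi:B^k\to\R^{k+1}$ be a flat locally strongly convex centroaffine hypersurface, with metric $dt_1^2+\dots+dt_k^2$ and $t_1,\dots,t_r>0$. Let $\psi^*$ be its conormal, defined by $\psi^*(\psi)=1$ and $\psi^*(d\psi)=0$. We call $\psi$ a \emph{profile} if there are constant vectors $\nu_j$ and constant linear forms $\ell_j$, with $\ell_j(\psi)>0$, such that
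\begin{equation}\label{eq:profile}
\ell_i(\nu_j)=-\kappa_j\delta_{ij},\qquad
\ell_j(\psi)\,\psi^*(\nu_j)=-\eps t_j^2,\qquad 1\le i,j\le r .
\end{equation}
For integers $m_j\ge2$, let $N_j$ be the component through the origin of the quadric
$$
\{(y_j,\tau_j)\in\R^{m_j}\times\R:\ |y_j|^2+\kappa_j\tau_j^2=2\tau_j\}.
$$
Its metric $h_j=|dy_j|^2+\kappa_jd\tau_j^2$ has constant curvature $\kappa_j$. The \emph{conical rotation hypersurface} with profile $\psi$ is the map
\begin{equation}\label{eq:rot}
x=\psi+\sum_{j=1}^r\ell_j(\psi)(y_j+\tau_j\nu_j)
\end{equation}
from $B\times N_1\times\dots\times N_r$ to $\R^{k+1}\oplus\R^{m_1}\oplus\dots\oplus\R^{m_r}$. Its centroaffine metric turns out to be
\begin{equation}\label{eq:cones}
h=\sum_{j=1}^r(dt_j^2+t_j^2h_j)+dt_{r+1}^2+\dots+dt_k^2 .
\end{equation}
This metric is not locally symmetric, so the cubic form of \eqref{eq:rot} is never parallel.

\begin{theorem}\label{th:main}
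A locally strongly convex centroaffine hypersurface $M^n$, $n\ge2$, satisfies $\hat R\cdot C=0$ if and only if every point has a neighborhood which is centroaffinely equivalent to an open part of one of the following:
\begin{enumerate}
\item[(i)] a flat centroaffine hypersurface;
\item[(ii)] a conical rotation hypersurface;
\item[(iii)] an ellipsoid or a hyperboloid centered at the origin;
\item[(iv)] the standard embedding of $\mathrm{SL}(m,\R)/\mathrm{SO}(m)$, $\mathrm{SL}(m,\mathbb C)/\mathrm{SU}(m)$ or $\mathrm{SU}^*(2m)/\mathrm{Sp}(m)$ with $m\ge3$, or of $\mathrm E_{6(-26)}/\mathrm F_4$;
\item[(v)] a Calabi product of a hypersurface in {\rm(iii)} or {\rm(iv)} with a point, or with a lower dimensional locally strongly convex centroaffine hypersurface with semi-parallel cubic form.
\end{enumerate}
\end{theorem}

The standard embeddings are the sets of positive definite Hermitian matrices of determinant one over $\R$, $\mathbb C$, $\mathbb H$ and, in size three, the octonions.

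If $h$ has no nonzero local parallel vector field, the only possibilities are (iii), (iv), and (ii) with $k=r$. The last family is finite dimensional, and we can integrate it. Throughout, we put $\lambda_j=1-\kappa_j$ and $\Lambda=\diag(\lambda_1,\dots,\lambda_r)$.

\begin{theorem}\label{th:explicit}
Let $t^0\in(0,\infty)^r$, and let $S^0$ be an invertible symmetric matrix with $(S^0)^2=\Lambda+\eps\,t^0(t^0)^T$. Each such pair determines a germ of a profile with $k=r$, and every germ with $k=r$ arises in this way. Such pairs exist exactly when all $\kappa_j<1$, or when $\eps=1$ and just one $\kappa_j$ exceeds $1$.

Let $G(\theta_1,\dots,\theta_r)$ be the matrix whose $j$-th row $G_j$ depends only on $\theta_j$ and solves $\lambda_jG_j''=G_j$, with $G(0)=I$ and $G'(0)=-\Lambda^{-1}S^0$. Put $S=-\Lambda G'G^{-1}$ and $t=(G^T)^{-1}t^0$. If no $\kappa_j$ is zero, the corresponding conical rotation hypersurface is equivalent to
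\begin{equation}\label{eq:explicit}
x=e^{\tr S}\big(\det(I-S),\ t_1e^{\theta_1}\phi_1,\ \dots,\ t_re^{\theta_r}\phi_r\big).
\end{equation}
Here $\phi_j$ parametrizes a centered ellipsoid in $\R^{m_j+1}$ if $\kappa_j>0$, and a centered hyperboloid if $\kappa_j<0$.
\end{theorem}

\begin{remark}
The flat hypersurfaces cannot be removed from Theorem \ref{th:main}, and we do not list them. They depend on arbitrary functions, and by Ferapontov \cite{Fe} they correspond to solutions of the WDVV associativity equations. The exceptional hypersurface of \cite{CHM} is one of them.

If all $\kappa_j<1$, which is automatic in the hyperbolic type, we solve \eqref{eq:profile} for every $k$. By Theorem \ref{th:darboux}, all such profiles come from unconstrained flat hypersurfaces of dimension $k-r$, through linear ordinary differential equations and quadratures. If $k>r$ and one $\kappa_j$ exceeds $1$, the profiles are characterized by \eqref{eq:profile}, but we do not parametrize them.
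\end{remark}

We draw two consequences. In both, $M^n$ is a locally strongly convex centroaffine hypersurface with $n\ge2$.

\begin{corollary}\label{cr:complete}
Suppose that $\hat R\cdot C=0$, and that $h$ is complete or has constant scalar curvature. Then $M^n$ is locally an iterated Calabi product of centered quadrics, standard embeddings, and at most one flat hypersurface or point (a single factor is allowed). If $M^n$ is compact, it is an ellipsoid centered at the origin.
\end{corollary}

\begin{corollary}\label{cr:parallel}
The cubic form of $M^n$ is parallel if and only if it is semi-parallel and the Tchebychev vector field is parallel.
\end{corollary}

For proper affine hyperspheres we can also drop convexity. The next theorem contains the conjecture of Li, Xing and Xu.

\begin{theorem}\label{th:spheres}
Let $M^n$, $n\ge2$, be a non-degenerate affine hypersphere which is proper or locally strongly convex. If its cubic form is semi-parallel, then it is parallel.
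\end{theorem}

\begin{remark}
The statement fails for indefinite improper affine hyperspheres. The graph $x_3=x_1x_2+x_1^4$ has the flat affine metric $2\,dx_1\,d(x_2+2x_1^3)$, and its cubic form $24x_1\,dx_1^3$ is not parallel.
\end{remark}

The idea of attaching a unital Jordan algebra to the hypersurface is Hildebrand's \cite{Hi}. In our setting the algebra varies from point to point, and the main task is to control this variation by the Codazzi equation. Cones also occur in Szab\'o's description of the metrics with $\hat R\cdot\hat R=0$ \cite{Sz}, which we do not use. For $k=r=1$, immersions of the shape \eqref{eq:rot} appear in equiaffine geometry in \cite{ADSV,XL}.

Section \ref{sect:2} introduces the algebra, and Section \ref{sect:3} studies the two constructions. In Section \ref{sect:4} we split the algebra into blocks. This leads to two non-flat cases, which are settled in Sections \ref{sect:5} and \ref{sect:6}. Section \ref{sect:7} solves the profile equations, and Section \ref{sect:8} completes the proofs.

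\section{Preliminaries}\label{sect:2}

Let $x$ be a centroaffine hypersurface with $h$ non-degenerate. The difference tensor $K=\nabla-\hn$ satisfies $C(X,Y,Z)=-2h(K_XY,Z)$. The Tchebychev vector field $T$ is given by $nh(T,X)=\tr K_X$. The Codazzi equation says that $\hn C$ is totally symmetric, and the Gauss equation reads
\begin{equation}\label{eq:Gauss}
\hat R(X,Y)=\eps R_0(X,Y)-[K_X,K_Y],
\end{equation}
where $R_0(X,Y)Z=h(Y,Z)X-h(X,Z)Y$; see \cite[Section 2]{CHM}.

On the bundle $A=\R\one\oplus TM$ define a metric $g$ by $g|_{TM}=h$, $g(\one,TM)=0$ and $g(\one,\one)=-\eps$. Define a commutative product with unit $\one$ by
$$
XY=K_XY-\eps h(X,Y)\one,\qquad X,Y\in TM .
$$
The form $\Gamma(a,b,d)=g(ab,d)$ is totally symmetric, so the operators $L_a:b\mapsto ab$ are self-adjoint. We extend $\hn$ to $A$ by $\hn\one=0$. A derivative in the direction of $a\in A$ means the derivative along its tangential part $a^\top$.

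Let $\iota:A_p\to\R^{n+1}$ be the isomorphism with $\iota(\one)=x$ and $\iota(X)=x_*X$. Then \eqref{eq:gauss} and \eqref{eq:Gauss} become
\begin{equation}\label{eq:D}
D_X\iota(a)=\iota(\hn_Xa+Xa)\quad(X\in TM),\qquad \hat R(a,b)=-[L_a,L_b].
\end{equation}
The tensor $P=\hn\Gamma$ vanishes if one of its four arguments is $\one$. By the Codazzi equation it is therefore totally symmetric on $A$.

A commutative algebra is a \emph{Jordan algebra} if $[L_a,L_{a^2}]=0$ for all $a$. We call the elements $[L_a,L_b]d$ \emph{associators}. An element $z$ is \emph{central} if $L_z$ commutes with every $L_a$. We use the following standard facts \cite[Chapters II--V and VIII]{FK}.
\begin{enumerate}
\item[(J1)] In a Jordan algebra, each $[L_a,L_b]$ is a derivation. If $c^2=c$, then $L_c$ is diagonalizable with eigenvalues in $\{0,\frac12,1\}$. Its eigenspaces for $0$ and $1$ are subalgebras which annihilate each other.
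\item[(J2)] A real unital Jordan algebra is \emph{Euclidean} if all $L_a$ are self-adjoint for some positive definite metric. It is then a direct sum of simple ones. These are $\R$, the spin factors (in which the square of a trace-free element is a multiple of the unit), and the algebras of Hermitian matrices of size $m\ge3$ over $\R,\mathbb C,\mathbb H$ or of size $3$ over the octonions. The automorphism group of a simple Euclidean algebra other than $\R$ acts irreducibly on the trace-free part, and this part is spanned by the associators.
\item[(J3)] A complex unital Jordan algebra on which $\tr L_{ab}$ is non-degenerate is the complexification of a Euclidean one.
\end{enumerate}

\begin{lemma}\label{lm:jordan}
$\hat R\cdot C=0$ if and only if every $A_p$ is a Jordan algebra.
\end{lemma}

\begin{proof}
By \eqref{eq:D}, $\hat R\cdot C=0$ means that all $[L_a,L_b]$ are derivations. This holds in a Jordan algebra. Conversely, the relations $[L_a,L_b](a^2)=2a([L_a,L_b]a)$, for all $b$, give the well-known Lie triple identity
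$$
3L_aL_{a^2}=2L_a^3+L_{a^3}.
$$
The right side is self-adjoint, so $L_a$ and $L_{a^2}$ commute.
\end{proof}

We also need Hiepko's theorem \cite{Hie,No}. Let $TM=\mathcal D_0\oplus\dots\oplus\mathcal D_r$ be an orthogonal splitting on a Riemannian manifold. Suppose that, for $j\ge1$, the distribution $\mathcal D_j^\perp$ is totally geodesic, and $\mathcal D_j$ has totally umbilical leaves with parallel mean curvature vector $H_j$. Then $M$ is locally a warped product $M_0\times_{f_1}M_1\times\dots\times_{f_r}M_r$ adapted to the splitting, and $H_j=-\grad\log f_j$.

\section{Calabi products and conical rotation hypersurfaces}\label{sect:3}

\begin{proposition}\label{pr:calabi}
A Calabi product has semi-parallel cubic form if and only if its factors do.
\end{proposition}

\begin{proof}
The metric of \eqref{eq:calabi} is the product of constant multiples of $du^2$ and of the metrics of the factors \cite[Propositions 3.1 and 3.2]{CHM}. Let $A_1,A_2$ be the algebras of the factors, with $A_2=\R$ for a point. Identify $A$ with $A_1\oplus A_2$ by $\one=\one_1+\one_2$ and $\partial_u=\one_1-\lambda\one_2$. Then $\hn$ is the direct sum connection, and $\iota=e^u\iota_1\oplus e^{-\lambda u}\iota_2$. By \eqref{eq:D}, $A=A_1\oplus A_2$ as algebras. Now apply Lemma \ref{lm:jordan}.
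\end{proof}

\begin{proposition}\label{pr:rot}
The map \eqref{eq:rot} is a centroaffine hypersurface with metric \eqref{eq:cones} and semi-parallel cubic form.
\end{proposition}

\begin{proof}
Put $\varphi_j=y_j+\tau_j\nu_j$, $\rho_j=\ell_j(\psi)$ and $\Phi=\mathrm{id}+\sum_j\varphi_j\ell_j$. Then $x=\Phi\psi$ and $\Phi\nu_j=\nu_j-\kappa_j\varphi_j$. If $\nabla^j$ is the Levi-Civita connection of $h_j$, the quadric $N_j$ satisfies
$$
D_w\varphi_{j*}w'=\varphi_{j*}\nabla^j_ww'+h_j(w,w')(\nu_j-\kappa_j\varphi_j).
$$
Take vector fields $X,Y$ on $B$, $w,w'$ on $N_j$, and $\tilde w$ on $N_i$ with $i\ne j$. Then
\begin{equation}\label{eq:model}
\begin{aligned}
D_Xx_*Y&=\Phi(D_X\psi_*Y),& D_Xx_*w&=X(\log\rho_j)\,x_*w,\\
D_wx_*w'&=x_*\nabla^j_ww'+\rho_jh_j(w,w')\Phi\nu_j,\quad& D_wx_*\tilde w&=0 .
\end{aligned}
\end{equation}
The image of $\Phi$ is $\R x+x_*TB$, so this is a linear system for $x$ and its first derivatives. These are linearly independent at the origin of $\prod N_j$, hence everywhere. Since $\Phi\nu_j\equiv\psi^*(\nu_j)x$ modulo $x_*TB$, condition \eqref{eq:profile} gives \eqref{eq:cones}.

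By \eqref{eq:model} and the formula for the connection of a warped product, $K$ is invariant under $\prod_j\mathrm O(TN_j)$ at each point. The curvature operators of \eqref{eq:cones} lie in the Lie algebra of this group. Hence $\hat R\cdot K=0$.
\end{proof}

Profiles can be recognized from their algebra.

\begin{lemma}\label{lm:profile}
Let $\psi$ have metric $dt_1^2+\dots+dt_k^2$ with $t_1,\dots,t_r>0$, and put $v_j=\partial/\partial t_j$. Then $\psi$ is a profile if and only if there are sections $E_j$ of $A$ and functions $u_j$, $1\le j\le r$, such that for all $X\in TB$
\begin{equation}\label{eq:E}
\begin{aligned}
g(E_j,\one)&=t_j,& g(E_i,E_j)&=\lambda_j\delta_{ij},\\
L_XE_j&=X(u_j)E_j,\quad& \hn_XE_j&=L_Xv_j-X(u_j)v_j .
\end{aligned}
\end{equation}
In that case $S_{ij}=g(v_i,E_j)$, $1\le i,j\le r$, is symmetric, and
\begin{equation}\label{eq:nuell}
\nu_j=e^{-u_j}\iota(E_j-v_j),\qquad \ell_j\circ\iota=e^{u_j}g(E_j+v_j,\cdot).
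\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:D}, $\iota(a)$ is constant if and only if $\hn_Xa=-L_Xa$. Likewise $g(a,\iota^{-1}\cdot)$ is constant if and only if $\hn_Xa=L_Xa$. Adding and subtracting, we see that $\nu_j$ and $\ell_j$ in \eqref{eq:nuell} are both constant exactly when the second line of \eqref{eq:E} holds.

Assume \eqref{eq:E}. Pairing the third equation with $\one$ gives $t_jX(u_j)=g(E_j,X)$. For $i\neq j$ the vector $E_i/t_i-E_j/t_j$ is tangent and nonzero, so $du_i\ne du_j$ everywhere. The derivative of $g(E_i,E_j)=0$ is $(S_{ij}-S_{ji})(du_j-du_i)=0$, so $S$ is symmetric. Since $\psi^*\circ\iota=-\eps g(\one,\cdot)$, the data \eqref{eq:nuell} satisfy \eqref{eq:profile}.

Conversely, let $\psi$ be a profile. Define $u_j$ by $\ell_j(\psi)=t_je^{u_j}$. Define $E_j$ and $v_j'$ by \eqref{eq:nuell}, with $v_j'$ in place of $v_j$. Then $g(E_j\pm v_j',\one)=t_j$. Differentiating $t_je^{u_j}=\ell_j(\psi)$ and $t_je^{-u_j}=g(\iota^{-1}\nu_j,\one)$ gives $dt_j\pm t_jdu_j=g(v_j'\pm E_j,\cdot)$ on $TB$. Hence $v_j'=v_j$, and the second line of \eqref{eq:E} follows. Finally, the symmetric part of $g(E_i+v_i,E_j-v_j)=-\kappa_j\delta_{ij}$ is $g(E_i,E_j)=\lambda_j\delta_{ij}$.
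\end{proof}

Since $g$ is positive definite for $\eps=-1$ and Lorentzian for $\eps=1$, at most one $\kappa_j$ exceeds $1$, and none does in the hyperbolic type.

\section{Decomposition of the algebra into blocks}\label{sect:4}

In Sections \ref{sect:4}--\ref{sect:6}, $M^n$ is locally strongly convex and $\hat R\cdot C=0$.

\subsection{The algebra at one point}

A \emph{block} of $A_p$ is an ideal $J=cA_p$, with $c$ a central idempotent, such that $\dim J>1$ and the center of $J$ is $\R c$.

\begin{lemma}\label{lm:blocks}
$A_p$ is the orthogonal direct sum of its blocks and of a central ideal. Each block has the form $J=\R c\oplus W$, where $\alpha:=g(c,c)\ne0$, and $W\subset T_pM$ is spanned by the associators of $J$ and has dimension $m\ge2$. For $w,w'\in W$,
\begin{equation}\label{eq:ww}
ww'=g(w,w')z+w\circ w',\qquad z=c/\alpha,\quad w\circ w'\in W,
\end{equation}
and the operators $w\circ{}$ are trace-free. Either $\circ=0$, or $\alpha>0$ and $J$ is one of the matrix algebras in {\rm(J2)}.
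\end{lemma}

\begin{proof}
Let $\mathcal W$ be the span of all associators and $Z$ the center. The identity $g([L_a,L_b]z,d)=g([L_z,L_d]a,b)$ and the skew-symmetry of $[L_a,L_b]$ show that $Z=\mathcal W^\perp$. As $\one\in Z$, we have $\mathcal W\subset T_pM$. So $g$ is positive definite on $\mathcal W$, and $A_p=Z\oplus\mathcal W$.

For $z\in Z$ we have $L_{za}=L_zL_a$. The operators $L_z$ are self-adjoint, commute, and preserve $Z$ and $\mathcal W$. Hence $\mathcal W$ is a sum of joint eigenspaces $W_i$, which belong to distinct characters $\chi_i:Z\to\R$. Write $\chi_i=g(z_i,\cdot)$ with $z_i\in Z$. Then $zz_i=\chi_i(z)z_i$. If $z'\in Z$ also satisfies $zz'=\chi_i(z)z'$ for all $z\in Z$, pairing with $\one$ gives $z'=g(z',\one)z_i$. Thus the joint eigenspace of $\chi_i$ in $A_p$ is $J_i=\R z_i\oplus W_i$. These spaces are mutually orthogonal ideals with $J_iJ_j=0$ for $i\neq j$. It follows that $W_i$ is spanned by the associators of $J_i$.

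Fix $i$, drop the index, and put $\sigma=g(z,z)$, so that $L_z=\sigma\,\mathrm{id}$ on $J$. Pairing with $\one$ shows that $ww'=g(w,w')z+w\circ w'$ with $w\circ w'\in W$. For a derivation $\mathcal D$ we have $L_{\mathcal Da}=[\mathcal D,L_a]$. Hence $\tr L_w=0$ for $w\in W$, and $w\circ{}$ is trace-free.

If $\circ=0$, then $[L_w,L_{w'}]=\sigma R_0(w,w')$ on $W$. As $W$ is spanned by associators, $\sigma\ne0$ and $m\ge2$.

If $\circ\ne0$, we use the maximization argument of \cite[Lemma 4.1]{CHM}. Let $w$ maximize $\Gamma(w,w,w)$ on the unit sphere of $W$. Then $w\circ w=\lambda w$ with $\lambda>0$. Let $v\perp w$ be an eigenvector, $w\circ v=\mu v$. The derivation $\mathcal D=[L_w,L_v]$ has $\mathcal Dz=0$ and $\mathcal Dw=(\mu^2-\lambda\mu-\sigma)v$. So $\mathcal D(w^2)=2w\,\mathcal Dw$ gives
\begin{equation}\label{eq:eig}
(\lambda-2\mu)(\mu^2-\lambda\mu-\sigma)=0 .
\end{equation}
Since $w\circ{}$ is trace-free, some $\mu$ is negative. Hence $\sigma>0$ and $m\ge2$.

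In both cases $c=z/\sigma$ is the unit of $J$, $\alpha=1/\sigma$, and $J$ is a block. In the second case $J$ is Euclidean with one-dimensional center and is not a spin factor, so it is a matrix algebra. The orthogonal complement of $\bigoplus J_i$ is an ideal contained in $Z$. Hence there are no other blocks.
\end{proof}

We speak of a \emph{quadric block} if $\circ=0$, and of a \emph{matrix block} otherwise. Put $\Gamma^0=\Gamma|_W$. On a block, $g(a,b)=\alpha\tr L_{ab}/\dim J$, because both $g(\cdot,c)$ and $\tr L$ vanish on $W$. So the $\mathrm O(m)$-orbit of $|\alpha|^{1/2}\Gamma^0$, written in an orthonormal basis, depends only on the isomorphism class of $J$. For each $m$ there are finitely many such orbits, and they are compact.

\begin{lemma}\label{lm:extend}
The unit $c$ of a block of $A_p$ extends to a smooth field of units of blocks near $p$. All idempotents near $c$ in the total space of $A$ belong to this field. The orbit of $|\alpha|^{1/2}\Gamma^0$ is locally constant.
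\end{lemma}

\begin{proof}
The derivative of $a\mapsto a^2-a$ at $c$ is $2L_c-\mathrm{id}$, which has eigenvalues $\pm1$. The implicit function theorem gives a locally unique smooth field of idempotents. Near $p$, the number $\frac12$ is not an eigenvalue of $L_c$, so $c$ is central by (J1). The dimension of the center of $cA$ is upper semicontinuous, so $cA$ remains a block. The last claim follows by continuity.
\end{proof}

\subsection{Consequences of the Codazzi equation}

Let $J=\R c\oplus W$ be a smooth field of blocks. Its complement $J^\perp=(\one-c)A$ is an ideal, and $JJ^\perp=0$.

\begin{lemma}\label{lm:first}
There is a section $\xi$ of $J^\perp$ with the following properties. Put $\beta=g(\xi,\one)$ and $H=\xi-\beta z$. Then $H$ is tangent to $M$, and for $X\in A$ and sections $w$ of $W$,
\begin{gather}
X(\alpha)=-2\alpha g(H,X),\qquad \hn_Xz=-HX+g(H,X)z+g(z,X)H,\label{eq:dz}\\
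\hn_Xw-g(X,w)H\in W.\label{eq:dw}
\end{gather}
For $a,b,d\in J$ and $\eta,\eta',\eta''\in J^\perp$,
\begin{equation}\label{eq:P}
\begin{aligned}
P(a,b,d,c)&=-\beta\,\Gamma(a,b,d),& P(a,b,d,\eta)&=g(\xi,\eta)\Gamma(a,b,d),\\
P(a,b,\eta,\eta')&=-g(a,b)g(\xi,\eta\eta'),\ & P(a,\eta,\eta',\eta'')&=g(a,c)g(\xi\eta,\eta'\eta'').
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
For a section $a$ of $J$, let $\mathcal B_Xa$ be the $J^\perp$-component of $\hn_Xa$; it is tensorial in $a$. Differentiate $\Gamma(a,b,\eta)=0$, $\Gamma(a,\eta,\eta')=0$ and $\Gamma(c,a,b)=g(a,b)$. This gives
\begin{equation}\label{eq:three}
\begin{gathered}
P(X,a,b,\eta)=g(\mathcal B_X(ab),\eta),\qquad
P(X,a,\eta,\eta')=-g(\mathcal B_Xa,\eta\eta'),\\
P(X,c,a,b)=-g(\hn_Xc,ab).
\end{gathered}
\end{equation}
By the first identity, $\mathcal B_d(ab)$ is symmetric in $a,b,d\in J$. Taking $a=c$ gives $\mathcal B_db=\mathcal B_c(db)$. Hence $\mathcal B_c(d(ab))$ is symmetric, so $\mathcal B_c$ vanishes on the associators, that is, on $W$. With $\xi=\mathcal B_cc/\alpha$ we obtain $\mathcal B_ab=g(a,b)\xi$. Comparing $P(\eta,c,a,\eta')$ with $P(c,a,\eta,\eta')$ then gives $\mathcal B_\eta a=-g(a,c)\xi\eta$.

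This proves the last three formulas in \eqref{eq:P}. The first follows from the second with $\eta=\one-c$, because $P(a,b,d,\one)=0$. The last identity in \eqref{eq:three}, with $b=c$, now determines the $J$-component of $\hn_Xc$. Altogether,
$$
\hn_ac=\beta a+g(a,c)\xi,\qquad \hn_\eta c=-\alpha\,\xi\eta-g(\xi,\eta)c .
$$
These two formulas combine to $\hn_Xc=-\alpha HX-g(H,X)c+g(c,X)H$, which gives \eqref{eq:dz}. They also give $g(\hn_Xw,c)=-\beta g(X,w)$. Together with $\mathcal B_Xw=g(X,w)\xi$, this proves \eqref{eq:dw}. Finally $g(H,\one)=0$, since $g(z,\one)=1$.
\end{proof}

Let $\nabla^W$ be the connection induced on $W$. For $w_0,\dots,w_3\in W$ put
$$
Q(w_0,w_1,w_2,w_3)=(\nabla^W_{w_0}\Gamma^0)(w_1,w_2,w_3).
$$
Since $Hw=-(\beta/\alpha)w$, formula \eqref{eq:dw} gives
\begin{equation}\label{eq:PQ}
(P-Q)(w_0,w_1,w_2,w_3)=\frac\beta\alpha\sum_{\mathrm{cyclic}(1,2,3)}g(w_0,w_1)g(w_2,w_3).
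\end{equation}
In particular $Q$ is totally symmetric.

\begin{lemma}\label{lm:Q}
$Q=0$.
\end{lemma}

\begin{proof}
We may assume that $J$ is a matrix block. By \eqref{eq:dz}, $\alpha$ is constant along $W$. In an orthonormal frame, $|\alpha|^{1/2}\Gamma^0$ stays in one orbit. Hence $Q(w,\cdot,\cdot,\cdot)$ lies in the space $\mathfrak{so}(W)\cdot\Gamma^0$ for each $w\in W$.

By the irreducibility in (J2), $\sum_{k,l}\Gamma^0_{bkl}\Gamma^0_{dkl}$ is a multiple of $\delta_{bd}$, and the factor is constant along $W$. Differentiating, we see that $\sum_{k,l}Q_{abkl}\Gamma^0_{dkl}$ is skew in $b,d$. It is also symmetric in $a,b$, so it vanishes. Thus $Q(w,\cdot,\cdot,\cdot)$ is orthogonal to $\mathfrak{so}(W)\cdot\Gamma^0$. The metric is non-degenerate on this space, so $Q=0$.
\end{proof}

\begin{lemma}\label{lm:second}
Put $f=|\alpha|^{1/2}$, so that $H=-\grad\log f$.
\begin{enumerate}
\item[(a)] $W$ has totally umbilical leaves with parallel mean curvature vector $H$, and $W^\perp\cap TM$ is totally geodesic.
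\item[(b)] $\|\grad f\|$ is locally constant, and $\hn_XH=g(H,X)H$ for $X\perp W$.
\item[(c)] A matrix block has $H=0$. The leaves of a quadric block have constant curvature $\|H\|^2-1/\alpha$.
\item[(d)] For distinct blocks $J_i,J_j$ we have $H_i\perp W_j$ and $H_i\perp H_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:dw}, only the parallelism of $H$ needs proof. As $H$ is a gradient orthogonal to $W$, we have $h(\hn_wH,X)=h(\hn_XH,w)=0$ for tangent $X\perp W$.

(b) If $W=TM$, then $H=0$. Otherwise $M$ is locally a warped product $M_0\times_fN$, by (a). For orthonormal $X\in TM_0$ and $w\in W$, the plane they span has curvature $-\mathrm{Hess}f(X,X)/f$. But $[L_X,L_w]=0$, since $X\in J^\perp\oplus\R c$. So $\grad f$ is parallel on $M_0$, which proves (b).

(c) The curvature tensor of a leaf is $\hat R+\|H\|^2R_0$. For a quadric block, $\hat R=-R_0/\alpha$ on $W$. For a matrix block, the curvature of the leaf annihilates $\Gamma^0$ by Lemma \ref{lm:Q}, and so does $\hat R$. Hence $\|H\|^2R_0\cdot\Gamma^0=0$. A nonzero cubic form is not $\mathrm{SO}(m)$-invariant, so $H=0$.

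(d) Let $w_i,w_j$ be unit sections of $W_i,W_j$. By \eqref{eq:dw}, $g(H_i,w_j)=-g(w_i,\hn_{w_i}w_j)=0$. Then (b) gives $0=g(\hn_{w_j}H_i,w_j)=-g(H_i,H_j)$.
\end{proof}

\subsection{Continuation of blocks}

The next lemma is the reason why Theorem \ref{th:main} holds at every point, and not only on a dense open set.

\begin{lemma}\label{lm:global}
The number of blocks of $A_p$ does not depend on $p$. Hence the units of the blocks form a finite, possibly empty, covering space of $M$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:extend}, continuation of a block along a path $\gamma$ is locally possible and is unique. It suffices to show that a continuation $c(s)$ over $[0,s_0)$ extends to $s_0$.

By Lemma \ref{lm:second}(b), $\|\grad f\|$ is constant along the continuation, so $\alpha$ is bounded. If $w_1,\dots,w_m$ is an orthonormal basis of $W$, then $z=\frac1m\sum w_i^2$ by \eqref{eq:ww}. So $z$, $c=\alpha z$ and $1/\alpha=g(z,z)$ are bounded as well.

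Choose a sequence $s_i\to s_0$ along which $c$, $\alpha$ and orthonormal bases of $W$ converge. The limit $c_*$ is a central idempotent of $A_{\gamma(s_0)}$, and the limit of $\alpha$ is not zero. Since $|\alpha|^{1/2}\Gamma^0$ stays in a fixed compact orbit, \eqref{eq:ww} shows that $c_*A_{\gamma(s_0)}$ is isomorphic to the original block. So it is a block. Its local extension agrees with $c(s_i)$ for large $i$, and hence with $c(s)$ for all $s$ near $s_0$.
\end{proof}

By Lemma \ref{lm:second}(b), the field $H$ of a block vanishes either everywhere or nowhere on a connected domain. We call the block \emph{parallel} in the first case and \emph{conical} in the second. Near a given point there are three cases:

\smallskip
\textbf{Case $\mathfrak F$.} There is no block. Then $\hat R=0$ by \eqref{eq:D} and Lemma \ref{lm:blocks}.

\textbf{Case $\mathfrak P$.} Some block is parallel.

\textbf{Case $\mathfrak C$.} There are $r\ge1$ blocks, and all of them are conical.

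\section{Case $\mathfrak P$}\label{sect:5}

\begin{theorem}\label{th:P}
Let $J$ be a parallel block. If $J=A$, then $M$ is locally a centered quadric or a standard embedding. Otherwise $M$ is locally the Calabi product of such a hypersurface with a point, or with a locally strongly convex centroaffine hypersurface whose algebra is $J^\perp$.
\end{theorem}

\begin{proof}
Let $J=A$. For a quadric block $K=0$, and $M$ is a centered quadric. For a matrix block, $P=0$ by \eqref{eq:PQ} and Lemma \ref{lm:Q}. So $L_{\dot\gamma}$ is parallel along each geodesic $\gamma$, and \eqref{eq:D} integrates to
$$
x(\exp_pX)=\iota_p(e^{L_X}\one)=\iota_p(\exp X).
$$
The exponentials of the trace-free Hermitian matrices are the positive definite ones of determinant one. So we obtain a standard embedding.

Now let $J\ne A$. Put $c'=\one-c$ and $\alpha'=g(c',c')=-\eps-\alpha$. Then $0<\|c^\top\|^2=-\eps\alpha\alpha'$, so $\lambda=\alpha/\alpha'$ is defined and differs from $0$ and $-1$. Write $J^\perp=\R c'\oplus W'$ orthogonally. By \eqref{eq:dz} and \eqref{eq:dw}, $c$, $c'$, $W$ and $W'$ are parallel. So $M$ is locally a Riemannian product $I\times M_1\times M_2$, with $\partial_u=c-\lambda c'$, $TM_1=W$ and $TM_2=W'$.

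By \eqref{eq:D}, $\iota(J)$ and $\iota(J^\perp)$ are constant complementary subspaces. Moreover $D_X\iota(c)=\iota(Xc)$ and $D_X\iota(c')=\iota(Xc')$. Therefore
$$
x=\iota(c)+\iota(c')=e^u\psi_1+e^{-\lambda u}\psi_2,
$$
where $\psi_1:M_1\to\iota(J)$ and $\psi_2:M_2\to\iota(J^\perp)$. Restricting \eqref{eq:D} to $u=0$, we see that these are centroaffine hypersurfaces with metrics $h/|\alpha|$ and $h/|\alpha'|$ and with algebras $J$ and $J^\perp$. If $W'=0$, then $\psi_2$ is a point. The first paragraph applies to $\psi_1$.
\end{proof}

\section{Case $\mathfrak C$}\label{sect:6}

\begin{theorem}\label{th:C}
In Case $\mathfrak C$, $M$ is locally centroaffinely equivalent to a conical rotation hypersurface.
\end{theorem}

\begin{proof}
By Lemma \ref{lm:second}, $J_1,\dots,J_r$ are quadric blocks. By the same lemma and Hiepko's theorem, $M$ is locally a warped product with base $B^k$ and with fibers $N_j$ tangent to $W_j$. The center of $A$ is $Z=\R\one\oplus TB$. The base is totally geodesic and $\hat R$ vanishes on $Z$, so $B$ is flat.

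Let $t_j$ be the positive constant multiple of $|\alpha_j|^{1/2}$ whose gradient $v_j=-t_jH_j$ has unit length. By Lemma \ref{lm:second}(b) and (d), the $v_j$ are orthonormal and parallel on $B$. So $t_1,\dots,t_r$ extend to Euclidean coordinates on $B$, and $h$ has the form \eqref{eq:cones}. By Lemma \ref{lm:second}(c), the fiber metric $h_j$ has constant curvature $\kappa_j=1-t_j^2/\alpha_j\ne1$. We identify $N_j$ with an open part of the corresponding quadric of Section \ref{sect:1}.

Let $X,Y,Y'$ be lifted from $B$, and let $w\in W_j$. We have $\Gamma(W_j,Z,Z)=0$, and both $W_j$ and $Z$ are parallel along $B$. So $P(X,w,Y,Y')=0$. Since $P$ is symmetric and $\hn_wX,\hn_wY,\hn_wY'\in W_j$, it follows that $w(\Gamma(X,Y,Y'))=0$. Thus the product of $Z$ does not depend on the fiber variables. Neither do the $c_j$, as they are isolated idempotents.

Along a fixed copy of $B$, the space $\iota(Z)$ is constant by \eqref{eq:D}. So $\psi=x|_B$ is a flat centroaffine hypersurface of that space, with the same $\eps$ and with algebra $Z$. By \eqref{eq:dz}, $g(\hn_Xz_j,Y)$ is symmetric in $X,Y$. Hence locally $g(z_j,X)=X(u_j)$ for a function $u_j$ on $B$. Put $E_j=t_jz_j$. We know that $Xz_j=g(z_j,X)z_j$ for $X\in TB$, and that $g(z_i,z_j)=\delta_{ij}/\alpha_j$. Together with \eqref{eq:dz}, this gives \eqref{eq:E}. By Lemma \ref{lm:profile}, $\psi$ is a profile, and $\rho_j=\ell_j(\psi)=t_je^{u_j}$.

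Finally, take vector fields $w,w'$ on $N_j$ and $\tilde w$ on $N_i$, $i\neq j$. Formulas \eqref{eq:D} and \eqref{eq:ww} give
\begin{gather*}
D_Xx_*w=X(\log t_j+u_j)\,x_*w,\qquad D_wx_*\tilde w=0,\\
D_wx_*w'=x_*\nabla^j_ww'+t_jh_j(w,w')\,\iota(E_j-v_j).
\end{gather*}
Also, $D_Xx_*Y$ has the same coefficients as $D_X\psi_*Y$. By \eqref{eq:nuell}, this is the system \eqref{eq:model}. So $x$ and \eqref{eq:rot} induce the same $\nabla$ and $h$, and they differ by a linear isomorphism.
\end{proof}

\section{Solution of the profile equations}\label{sect:7}

\subsection{Associativity forms}

We use a standard zero curvature form of the WDVV equations (cf.\ \cite{Fe}). Let $(\V,g)$ be a vector space with a non-degenerate metric. An \emph{associativity form} is a closed $1$-form $L$, on a manifold $\Sigma$ of dimension $\dim\V$, whose values at each point form a commutative unital algebra of self-adjoint endomorphisms of $\V$ with a cyclic vector. Such an algebra has dimension $\dim\V$, so $L$ is injective on each tangent space. We call $\one\in\V$ \emph{admissible} if it is cyclic, $g(\one,\one)=-\eps$, and $g$ is positive definite on $\one^\perp$. All statements in this section are local.

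If $\psi:B\to\R^{k+1}$ is flat and locally strongly convex, trivialize $A=B\times\V$ by parallel sections. Then $L(X)=L_X$ and $L(\partial_s)=\mathrm{id}$ define an associativity form on $B\times\R$, and $\one$ is admissible.

Conversely, let $L$ and an admissible $\one$ be given. Since $dL=0=L\wedge L$, we can solve $dp=L\one$ and $d\iota=\iota L$ with $\iota$ invertible. The map $p:\Sigma\to\V$ is a local diffeomorphism. Let $B$ be a level set of $g(p,\one)$, and identify $TB$ with $\one^\perp$ by $dp$. Then $\psi=\iota(\one)|_B$ satisfies $D_X\psi_*Y=\iota(L(X)Y)$ for constant $Y$, and $g(L(X)Y,\one)=g(X,Y)$. So $\psi$ has the flat metric $g|_{\one^\perp}$ and the product $L_X=L(X)$. The vector field $\partial_s$ with $L(\partial_s)=\mathrm{id}$ preserves $L$, so $L$ is the form attached to $\psi$.

Extend the functions $u_j$ of Lemma \ref{lm:profile} to $B\times\R$ as $u_j+s$. We see that a profile amounts to a form $L$, an admissible $\one$, orthonormal vectors $v_1,\dots,v_r\perp\one$, and a solution of
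\begin{equation}\label{eq:EL}
g(E_i,E_j)=\lambda_j\delta_{ij},\qquad LE_j=du_j\,E_j,\qquad dE_j=Lv_j-du_j\,v_j .
\end{equation}
Indeed, $t_j=g(E_j,\one)$ then satisfies $dt_j=g(v_j,dp)$. It has no zero, because $g(E_j,dp)=t_jdu_j$. We make it positive by changing the signs of $E_j$ and $v_j$ if necessary.

\subsection{The case $k=r$}

\begin{proof}[Proof of Theorem \ref{th:explicit}]
Here $\one,v_1,\dots,v_r$ is a basis of $\V$, and $E_j=-\eps t_j\one+\sum_iS_{ij}v_i$ with $S$ symmetric. The first equation in \eqref{eq:EL} says that
\begin{equation}\label{eq:constraint}
F:=S^2-\Lambda-\eps\,tt^T=0 .
\end{equation}
Let $\pi_j=\lambda_j^{-1}g(E_j,\cdot)E_j$. On the line orthogonal to all $E_j$, $L$ acts as the closed form $\tr L-\sum du_j=:d\theta_0$. With $\theta_j=u_j-\theta_0$ we get
\begin{equation}\label{eq:Lk}
L=d\theta_0\,\mathrm{id}+\sum_j\pi_j\,d\theta_j .
\end{equation}
So $\theta_0,\dots,\theta_r$ are coordinates, which we normalize to vanish at the base point. The vector $\one$ is cyclic exactly when all $t_j\ne0$ and $\one\notin\mathrm{span}\{E_j\}$. The latter means $\det S\ne0$. With $\Theta=\Lambda^{-1}\diag(d\theta_1,\dots,d\theta_r)$, the last equation in \eqref{eq:EL} becomes
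\begin{equation}\label{eq:riccati}
dS=S\Theta S-\Lambda\Theta,\qquad dt=S\Theta t .
\end{equation}
Riccati systems of this type were used for the WDVV equations in \cite{DPZ}.

The matrix $G$ satisfies $dG=-\Theta SG$ and $d(\Lambda G')=\Lambda\Theta G$, where $S=-\Lambda G'G^{-1}$. So this $S$ solves the first equation in \eqref{eq:riccati}. Its transpose does too, so $S$ is symmetric by uniqueness. Then $t=(G^T)^{-1}t^0$ solves the second equation. Moreover $dF=S\Theta F+F\Theta S$, so \eqref{eq:constraint} persists. For $i\ne j$ we have $\partial_iE_j=S_{ij}E_i/\lambda_i$, and hence $\partial_i\pi_j=\partial_j\pi_i$. Thus \eqref{eq:Lk} is closed. So each pair $(t^0,S^0)$ determines a germ of a profile, and all germs are obtained.

A pair exists if and only if $\Lambda+\eps\,tt^T$ is positive definite for some $t\in(0,\infty)^r$. This is the stated condition on the $\kappa_j$.

On $B$ we have $g(L\one,\one)=0$, so $d\theta_0=\eps\,t^T\Theta t=d\tr S$. Also $d\log|\det\iota|=\tr L=d\theta_0+\sum du_j$. Up to nonzero constant factors, \eqref{eq:nuell} therefore gives
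$$
\ell_j(\psi)=t_je^{\theta_j+\tr S},\qquad \det(\psi,\nu_1,\dots,\nu_r)=e^{\tr S}\det(I-S).
$$
If no $\kappa_j$ is zero, write $\psi=\psi_0-\sum\ell_j(\psi)\nu_j/\kappa_j$, where $\psi_0$ lies on the line $\bigcap\ker\ell_j$. Then \eqref{eq:rot} reads $x=\psi_0+\sum\ell_j(\psi)\phi_j$, with the centered quadrics $\phi_j=y_j+(\tau_j-1/\kappa_j)\nu_j$. This is \eqref{eq:explicit}.
\end{proof}

\subsection{Arbitrary $k$, with all $\kappa_j<1$}

The following construction is a form of the vectorial Ribaucour transformation of Egorov nets (cf.\ \cite{TW}). What matters here is that it produces all solutions of \eqref{eq:EL} that belong to profiles.

Write $\V=\V'\oplus\R^r$ orthogonally, where $v_1,\dots,v_r$ is the standard basis of $\R^r$. A star denotes the adjoint, and $F[y]=g(Fy,y)$ is the quadratic form of a self-adjoint $F$. We regard $E=(E_1,\dots,E_r)$ as a map $\R^r\to\V$.

Let $L'$ be any associativity form for $\V'$, on a manifold $\Sigma'$. As cyclic vectors are dense, $L'$ is the form of a flat hypersurface of dimension $k-r$ (a point if $k=r$). Choose a real diagonal matrix $\mu=\diag(\mu_j)$ with $\mu^2=\Lambda$. On $\Sigma'$, solve
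\begin{equation}\label{eq:seed}
d\zeta_0=-L'\zeta_0\mu^{-1},\qquad d\Omega_0=-\mu^{-1}\zeta_0^*L'\zeta_0\mu^{-1},\qquad \mu\Omega_0+\Omega_0\mu=\zeta_0^*\zeta_0
\end{equation}
for $\zeta_0:\R^r\to\V'$ and a symmetric matrix $\Omega_0$. The differential equations are completely integrable, because $dL'=0=L'\wedge L'$. They preserve the third equation. On $\Sigma'\times\R^r$ put
\begin{equation}\label{eq:subst}
U=\diag(e^{u_j/\mu_j}),\qquad \zeta=\zeta_0U,\qquad \Omega=\tfrac12\mu^{-1}+U\Omega_0U .
\end{equation}
Where $\Omega$ is invertible, define, for $y\in\V'$ and $b\in\R^r$,
\begin{equation}\label{eq:dress}
\begin{gathered}
L[y+b]=L'[y]+\sum_jb_j^2\,du_j+d\big(\Omega^{-1}[b+\zeta^*y]\big),\\
E=(\zeta\Omega^{-1},\ \Omega^{-1}-\mu).
\end{gathered}
\end{equation}

\begin{theorem}\label{th:darboux}
The form $L$ in \eqref{eq:dress} is an associativity form, and \eqref{eq:EL} holds. So every admissible $\one\in\V'$ gives a profile. Conversely, every profile with all $\kappa_j<1$ is locally obtained in this way.
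\end{theorem}

\begin{proof}
First let $L$ and $E$ be given by \eqref{eq:dress}, with arbitrary $\zeta$, arbitrary invertible symmetric $\Omega$, and any closed self-adjoint $L'$. Then $L$ is closed, and the third equation in \eqref{eq:EL} holds. Since $E\Omega=(\zeta,I-\mu\Omega)$, the first equation in \eqref{eq:EL} is equivalent to
\begin{equation}\label{eq:lyap}
\mu\Omega+\Omega\mu=I+\zeta^*\zeta .
\end{equation}
Assume this, and put $q=\Omega^{-1}(b+\zeta^*y)$. Expanding the square of the norm shows that
$$
\mathcal O(y+b)=(y-\zeta\mu^{-1}q)+(\mu^{-1}q-b)
$$
is an isometry of $\V$. Its $\R^r$-component is $\mu^{-1}E^*$, so $\mathcal OE_j=\mu_jv_j$. The second equation in \eqref{eq:EL} therefore means that $\mathcal OL\mathcal O^{-1}=L''\oplus\diag(du_j)$ for some $L''$. With $\Xi=\diag(du_j/\mu_j)$, this reads
$$
L'[y]+2g(y,d\zeta\,q)-d\Omega[q]
=L''[y-\zeta\mu^{-1}q]+q^T\Xi\,(\mu^{-1}q-2\Omega q+2\zeta^*y).
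$$
As $y$ and $q$ are independent, it is equivalent to $L''=L'$ together with
\begin{equation}\label{eq:linear}
d\zeta=\zeta\Xi-L'\zeta\mu^{-1},\qquad
d\Omega=\Xi\Omega+\Omega\Xi-\mu^{-1}\Xi-\mu^{-1}\zeta^*L'\zeta\mu^{-1}.
\end{equation}
The substitution \eqref{eq:subst} turns \eqref{eq:lyap} and \eqref{eq:linear} into \eqref{eq:seed}. Since $L$ is conjugate to $L'\oplus\diag(du_j)$, the first assertion follows.

Now take a profile, and recall that $S=(g(v_i,E_j))$ is symmetric. The sum of $\mu_1\cdots\mu_r\det(S+\mu)$ over all choices of signs is $2^r\det\Lambda\neq0$. So we can choose $\mu$ with $S+\mu$ invertible near the given point. Define $\Omega$ and $\zeta$ by the second line of \eqref{eq:dress}. By the third equation in \eqref{eq:EL}, the first line of \eqref{eq:dress} then holds for some closed self-adjoint form $L'$ acting on $\V'$.

By the computation above, $L$ is conjugate to $L'\oplus\diag(du_j)$. Hence the values of $L'$ form a commutative unital algebra with a cyclic vector, and $L'$ has constant rank $\dim\V'$. Being closed, $L'$ is the pullback of an associativity form on some $\Sigma'$. As $L$ is injective, $\Sigma$ is locally $\Sigma'\times\R^r$. Finally, \eqref{eq:lyap} and \eqref{eq:linear} give \eqref{eq:seed}.
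\end{proof}

\section{Completion of the proofs}\label{sect:8}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\hat R\cdot C=0$. Case $\mathfrak F$ gives (i). Case $\mathfrak C$ gives (ii), by Theorem \ref{th:C}. Case $\mathfrak P$ gives (iii), (iv) or (v), by Theorem \ref{th:P} and Proposition \ref{pr:calabi}.

Conversely, $\hat R=0$ in (i), and $\hn C=0$ in (iii) and (iv) \cite{HLV,CHM}. Propositions \ref{pr:rot} and \ref{pr:calabi} cover (ii) and (v).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:complete}]
By repeated use of Theorem \ref{th:P}, the first claim follows once every block is parallel.

If $h$ is complete, pass to the universal cover, where the blocks are globally defined by Lemma \ref{lm:global}. For each block, $f$ is positive and $\|\grad f\|$ is constant. Along the complete flow of $\grad f$, the function $f$ is affine with slope $\|\grad f\|^2$. Hence $\grad f=0$.

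The scalar curvature is a sum of contributions of the blocks. A parallel block contributes a constant. A conical block contributes $-m_j(m_j-1)/\alpha_j$, whose gradient is a nonzero multiple of $H_j$. The $H_j$ are mutually orthogonal, so constant scalar curvature excludes conical blocks.

Now let $M$ be compact. At a point where the Euclidean norm of $x$ is maximal, we see that $\eps=1$. The Euclidean Gauss map is a covering, so $M$ is diffeomorphic to a sphere and is not flat. Thus there is a block $J$, and it is parallel. If $J\ne A$, the component $\iota(c)$ of $x$ grows like $e^u$ along the complete vector field $\partial_u$ of Section \ref{sect:5}, which is impossible. So $J=A$ and $\alpha=-1$. By Lemma \ref{lm:blocks}, $J$ is a quadric block, and $M$ is a centered ellipsoid.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:parallel}]
One direction is clear. Let $\hat R\cdot C=0$ and $\hn T=0$, so that $P$ is trace-free. Consider a quadric block and a unit vector $w\in W$. By \eqref{eq:P} and \eqref{eq:PQ}, the traces of $P(w,w,\cdot,\cdot)$ and $\alpha^{-1}P(c,c,\cdot,\cdot)$ are
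$$
(m+1)\beta/\alpha-\tr L_\xi\qquad\text{and}\qquad-(m+1)\beta/\alpha-\tr L_\xi .
$$
Hence $\beta=0$, so $g(H,c)=0$ and $\hn_cc=\alpha H$. Differentiating $g(H,c)=0$ along $c$ and using Lemma \ref{lm:second}(b), we get $\alpha\|H\|^2=0$. So all blocks are parallel, and the scalar curvature $n(n-1)\eps+\|K\|^2-n^2\|T\|^2$ is constant. Thus $\|C\|$ is constant.

By the Codazzi equation and $\hat R\cdot C=0$, we have $\Delta C_{ijk}=\sum_l\hn_i\hn_jC_{llk}=0$. Therefore $\|\hn C\|^2=\frac12\Delta\|C\|^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:spheres}]
Let $M$ be proper, with center at the origin. Its equiaffine and centroaffine structures agree up to a constant factor in the metric, and $T=0$. Hence $\tr L_{ab}=-\eps(n+1)g(a,b)$. By Lemma \ref{lm:jordan}, (J2) and (J3), $A_p\otimes\mathbb C$ is a direct sum of simple ideals $J=\mathbb Cc\oplus W$. Each is the complexification of a simple Euclidean algebra; we allow $W=0$. As in Lemma \ref{lm:extend}, these ideals extend to smooth local fields.

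The proofs of Lemma \ref{lm:first} and of \eqref{eq:PQ} use only the symmetry of $P$, the inequality $\alpha\neq0$, and the fact that associators span $W$. So they remain valid after complex linear extension. Here $\alpha=-\eps\dim J/(n+1)$ is constant. Hence $H=0$, that is, $\xi=0$ and $\beta=0$. By \eqref{eq:P} and \eqref{eq:PQ}, it remains to show that $Q=0$ for each $J$.

In a complex orthonormal frame of $W$, the form $\Gamma^0$ takes values in finitely many orbits of $\mathrm O(m,\mathbb C)$. These orbits are locally closed submanifolds, so the orbit is locally constant on a dense open set. The proof of Lemma \ref{lm:Q} applies on that set. Indeed, $\mathfrak{so}(W)\cdot\Gamma^0$ is the complexification of the corresponding space for the Euclidean form of $J$, so the metric is non-degenerate on it. Thus $P=0$ on a dense set, and hence everywhere.

Finally let $M$ be improper and locally strongly convex, with its equiaffine structure. Then $\hat R(X,Y)=-[K_X,K_Y]$ and $\tr K_X=0$. Suppose that $K\ne0$ at some point. The argument leading to \eqref{eq:eig} applies to the product $K$, with $z=0$ and $\sigma=0$. It yields a vector $w$ such that $K_w$ has the eigenvalue $\lambda>0$, and all its eigenvalues lie in $\{0,\lambda/2,\lambda\}$. This contradicts $\tr K_w=0$. Hence $C=0$.
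\end{proof}

\end{document}
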